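# A short proof of Constantin's theorem on transport in rotating fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantin proved that, in a rapidly rotating ideal fluid, the vertical derivatives of the inverse and direct Lagrangian displacements are at most $14\rho$ and $9\rho$, where $\rho$ is the maximal local Rossby number. He deduced that the motion becomes columnar in the limit of fast rotation. We prove both bounds at once by subtracting two linear ordinary differential equations along a particle path. Both constants improve to $9/8$, and $\rho$ need not be small. We also identify the limiting motion, and correct a related assertion about steady flows.

## 1. The theorem, earlier work, and what is new

Consider the Euler equations in a frame rotating with angular velocity $\Omega>0$:

$$
\partial_tu+u\cdot\nabla u+2\Omega\,e_3\times u+\nabla p=0,\qquad \nabla\cdot u=0. \tag{1}
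$$

Unless stated otherwise, $u$ and $p$ are periodic in space, with arbitrary periods $L_1,L_2,L_3$, and $u\in C([0,T];H^s)$ with $s>5/2$. In particular $u$ and $\nabla u=(\partial_ju_i)$ are continuous. Put

$$
\omega=\nabla\times u,\qquad \rho=\Omega^{-1}\sup_{0\le t\le T}\|\omega(\cdot,t)\|_\infty .
$$

For $r,t\in[0,T]$, **in either order**, let $\Phi_{t,r}(a)$ be the position at time $t$ of the particle that is at $a$ at time $r$. The Lagrangian map, its inverse, and their displacements are

$$
X(\cdot,t)=\Phi_{t,0},\qquad A(\cdot,t)=\Phi_{0,t},\qquad \lambda=X-\mathrm{id},\qquad \ell=A-\mathrm{id}.
$$

We use the Euclidean norm for vectors and the operator norm for matrices, so that $|\omega|\le2|\nabla u|$. Other conventions are covered at the end of Section 2.

The main transport theorem of [1] is the following. All references to [1] are to its arXiv version.

**Theorem A** (Constantin [1, Theorem 6]). *Fix $u_0\in H^s$. Let $T$ and $M_1$ be such that the solutions of (1) with datum $u_0$ satisfy $\|\nabla u\|_\infty\le M_1$ on $[0,T]$ for every $\Omega$, and assume $M_1T\le\log\frac54$. If $\Omega\ge4M_1$, then on $[0,T]$*

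$$
\|\partial_3\ell\|_\infty\le14\rho,\qquad \|\partial_3\lambda\|_\infty\le9\rho .
$$

*Every sequence $\Omega_j\to\infty$ has a subsequence along which the Lagrangian maps converge, uniformly in $(a,t)$, to an invertible map $a+\lambda(a_1,a_2,t)$ with $\lambda$ periodic.*

Such $T$ and $M_1$ exist by the classical local theory, since the Coriolis term drops out of the $H^s$ energy estimate. They are hypotheses of the theorem.

### Earlier work

The proof in [1] derives a Weber formula for (1) and takes its curl, obtaining a Cauchy formula that is quadratic in $\nabla A$. It expands this formula and uses $\det\nabla A=1$ to factor out $\partial_3\ell$. It then inverts the resulting $3\times3$ system, which requires both $\nabla\ell$ and $\rho$ to be small. A cofactor computation transfers the bound to $\lambda$.

Iyer [3] proved a viscous analogue, using the diffusive form of the same formalism. Constantin returned to the subject in the lectures [2]. As I recall, the smallness of $\partial_3\lambda$ is explained there by a rearranged Cauchy formula, equivalent to (7) below.

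The physical fact behind all these arguments, including ours, is due to Cauchy and Helmholtz (see [4]): absolute vorticity evolves like a material line element. No novelty is claimed for that fact, or for (6) and (7).

### What is new

We give a direct proof of the following stronger statement.

**Theorem 1.**

(a) *Let $u$ solve (1) on $[0,T]$, with any $\Omega>0$. For $r,t\in[0,T]$ put $K=\left|\int_r^t\|\nabla u(\cdot,\tau)\|_\infty\,d\tau\right|$. Then*

$$
\|\partial_3\Phi_{t,r}-e_3\|_\infty\le\frac{1+e^{K}}2\,\rho . \tag{2}
$$

(b) *Let $u^j$ solve (1) on $[0,T]$ with $\Omega=\Omega_j\to\infty$, with a common datum $u_0$, and with $\|\nabla u^j\|_\infty\le M_1$. Along a subsequence, $X^j$ converges uniformly to an invertible map $X=a+\lambda(a_1,a_2,t)$ with $\lambda$ periodic, and $A^j$ converges uniformly to its inverse.*

This contains Theorem A. Indeed, if $M_1T\le\log\frac54$, then (2), applied to $\Phi_{0,t}$ and $\Phi_{t,0}$, gives

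$$
\|\partial_3\ell\|_\infty\le\tfrac98\rho,\qquad \|\partial_3\lambda\|_\infty\le\tfrac98\rho .
$$

The constant $9/8$ cannot be replaced by a number below $1$ (Example 1).

The proof of (2) uses no Weber formula, determinant, matrix inversion or smallness condition. It is also shorter than the natural route through Cauchy's formula, in which one proves that formula, bounds $\nabla X$, inverts the formula and bounds $\nabla A$. Here a single application of Gronwall's inequality to a single vector does all of this.

**Section 2 is the entire proof.** The later sections are complements. Section 3 recovers the other transport estimates of [1], Section 4 gives two examples, and Section 5 shows that no subsequence is needed in (b).

## 2. Proof of Theorem 1

**(a)** The curl of (1) is

$$
\partial_t\omega+u\cdot\nabla\omega=(\nabla u)(\omega+2\Omega e_3). \tag{3}
$$

Fix $a$ and $r$. Let $G(t)$ and $w(t)$ be the values of $\nabla u$ and $\omega$ at $(\Phi_{t,r}(a),t)$, and let $\eta(t)=\partial_3\Phi_{t,r}(a)-e_3$. Equation (3), and the $a_3$-derivative of $\partial_t\Phi_{t,r}=u(\Phi_{t,r},t)$, read

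$$
\dot w=Gw+2\Omega\,Ge_3,\qquad\qquad \dot\eta=G\eta+Ge_3. \tag{4}
$$

So $w$ and $2\Omega\eta$ solve the same equation. Since $\eta(r)=0$, their difference $y=w-2\Omega\eta$ satisfies

$$
\dot y=Gy,\qquad y(r)=w(r). \tag{5}
$$

Gronwall's inequality, forward or backward in time, gives $|y(t)|\le e^K|w(r)|$. Therefore

$$
2\Omega|\eta(t)|\le|w(t)|+e^K|w(r)|\le(1+e^K)\,\Omega\rho ,
$$

which is (2).

**(b)** The spatial mean $m(t)$ of a solution of (1) obeys $\dot m=-2\Omega e_3\times m$, so $|m|$ is constant. Together with $|\nabla u^j|\le M_1$, this bounds $u^j$ uniformly. As for any flow of an $M_1$-Lipschitz $C^1$ field,

$$
|\nabla X^j|,\ |\nabla A^j|\le e^{M_1T},\qquad \partial_tX^j=u^j(X^j,t),\qquad \partial_tA^j=-(\nabla A^j)u^j .
$$

Hence the periodic functions $\lambda^j$ and $\ell^j$, which vanish at $t=0$, are uniformly Lipschitz in space and time. By the Arzelà–Ascoli theorem, both converge uniformly along a subsequence. The relations $X^j\circ A^j=A^j\circ X^j=\mathrm{id}$ pass to the limit, so the limit maps are mutually inverse. Finally, (a) gives

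$$
|\partial_3\lambda^j|\le(1+e^{M_1T})M_1/\Omega_j\to0,
$$

so the limit of $\lambda^j$ does not depend on $a_3$. ∎

**Regularity.** For $C^2$ solutions every step above is classical. For $H^s$ solutions the flow is still $C^1$, and only the first equation in (4) needs comment. By (3) and $s>5/2$, the function $\omega$ is in $H^1$ of space-time. The chain rule holds for an $H^1$ function composed with a bi-Lipschitz $C^1$ diffeomorphism [5, Proposition 9.6], here $(a,t)\mapsto(\Phi_{t,r}(a),t)$. Thus the equation holds in distributions in $(a,t)$. Since $w$ and the right side are continuous, it holds classically for every $a$.

**Norm conventions.** The matrix norm is not specified in [1], and the choice does not matter. A bound on the Frobenius norm, or on the sum of the absolute values of the entries, implies the same bound on the operator norm. (The latter convention also gives the inequality $\rho\le M_1/\Omega$ recorded in [1].) Even if $M_1$ only bounds each entry of $\nabla u$, we have $e^K\le(5/4)^3<2$, so (2) gives Theorem A with both constants equal to $3/2$.

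## 3. The other transport estimates

The proof of (a) takes place along one path. It therefore applies unchanged to $C^2$ solutions with bounded gradient in a smooth domain, with $u$ tangent to the boundary. So does this section, provided the vertical segments that occur lie in the fluid.

The solution of (5) is $y(t)=\nabla\Phi_{t,r}(a)\,w(r)$. This is Cauchy's formula, in the form

$$
2\Omega\,(\partial_3\Phi_{t,r}-e_3)=\omega(\Phi_{t,r},t)-(\nabla\Phi_{t,r})\,\omega(\cdot,r). \tag{6}
$$

**Bounds under a hypothesis on $\nabla\ell$** ([1, Propositions 2 and 3]). Suppose only that $\|\nabla\ell(\cdot,t)\|_\infty\le g<1$. Then $|\nabla A|\le1+g$ and $|\nabla X|\le(1-g)^{-1}$, so (6) gives

$$
|\partial_3\ell|\le\frac{2+g}{2}\,\rho,\qquad |\partial_3\lambda|\le\frac{2-g}{2-2g}\,\rho .
$$

For $g=1/4$ the constants are $9/8$ and $7/6$. If $1/4$ only bounds each entry of $\nabla\ell$, take $g=3/4$ to get $11/8$ and $5/2$. In [1] they are $14$ and $9$, under the additional hypothesis $\rho\le1/4$.

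**Two particles** ([1, Theorem 4]). Integrating (2) along a vertical segment of length $d$ gives

$$
|\Phi_{t,r}(a+de_3)-\Phi_{t,r}(a)-de_3|\le\tfrac12(1+e^K)\,\rho\,d .
$$

The estimate in [1] concerns the third component and has $e^{2K}$ in place of $e^K$. The factor $d$, which scaling requires, is omitted there.

**Two fluid masses** ([1, Theorem 5]). Let two sets carried by the flow be at distance $d_0$ at time $r$, and suppose $|\nabla\Phi_{r,t}-I|\le1/4$. If $x$ and $x+\delta e_3$ belong to the respective sets at time $t$, then by (6)

$$
d_0\le|\Phi_{r,t}(x+\delta e_3)-\Phi_{r,t}(x)|\le(1+\tfrac98\rho)\,|\delta| .
$$

Their vertical separation is thus at least $d_0/(1+\frac98\rho)$, in place of $d_0/(1+14\rho)$.

**The displacement equation** ([1, Theorem 3]). Write $\zeta=\omega(\cdot,0)$. For $r=0$, formula (6) becomes

$$
\big((2\Omega e_3+\zeta)\cdot\nabla\big)\lambda=\omega(X,t)-\zeta . \tag{7}
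$$

Its third component is

$$
(2\Omega+\zeta_3)\,\partial_3\lambda_3+\zeta_1\partial_1\lambda_3+\zeta_2\partial_2\lambda_3=\omega_3(X,t)-\zeta_3. \tag{8}
$$

This is Theorem 3 of [1] with a transposition corrected. The printed equation has $\partial_3\lambda_1,\partial_3\lambda_2$ in place of $\partial_1\lambda_3,\partial_2\lambda_3$. Example 1 shows that the correction is necessary.

**Vertical vortex lines.** If $\zeta(a)$ is vertical and $\rho<2$, then (7) gives

$$
\partial_3\lambda(a,t)=\frac{\omega(X(a,t),t)-\zeta(a)}{2\Omega+\zeta_3(a)},
\qquad
|\partial_3\lambda(a,t)|\le\frac{2\rho}{2-\rho}. \tag{9}
$$

So two particles that start on a vertical vortex line keep their separation up to a relative error $2\rho/(2-\rho)$. This holds in steady and unsteady flows, with no factor growing in time.

It is asserted in [1] that in a steady flow the vertical separation is preserved *exactly*. The argument uses $\omega(X(a,t),t)=\zeta(a)$, under which the assertion does follow from (9). But steadiness gives only $\omega(X(a,t),t)=\zeta(X(a,t))$, and Example 2 shows that the assertion is false in general.

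## 4. Two examples

Both examples are $2\pi$-periodic.

**Example 1 (an inertial wave).** The field

$$
u=\big(\cos(x_3-2\Omega t),\ \sin(x_3-2\Omega t),\ 0\big)
$$

solves (1) with $p=0$, and its datum does not depend on $\Omega$. Here $\omega=-u$, $M_1=1$ and $\rho=1/\Omega$. Particles keep their height, so

$$
\partial_3\lambda=\int_0^t\partial_3u\,d\tau=\frac{u(a,0)-u(a,t)}{2\Omega},
\qquad |\partial_3\lambda|=\rho\,|\sin\Omega t| .
$$

For large $\Omega$ the value $\rho$ is attained before time $\log\frac54$. Since $\ell=-\lambda$ here, neither constant in Theorem A can be less than $1$.

Moreover $\lambda_3=\omega_3=0$, whereas

$$
\zeta_1\partial_3\lambda_1+\zeta_2\partial_3\lambda_2=\frac{\cos2\Omega t-1}{2\Omega}.
$$

So the transposed version of (8) fails.

**Example 2 (a steady flow that changes vertical separations).** We hold a Beltrami wave stationary by an axial stream, a classical device (compare Long [6]). In coordinates $(x,y,z)$, let

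$$
v=\big(\sin x\sin z-\sqrt2\sin y\cos z,\ \ \sin y\sin z+\sqrt2\sin x\cos z,\ \ (\cos x+\cos y)\cos z\big).
$$

Direct differentiation gives $\nabla\cdot v=0$ and $\nabla\times v=\sqrt2\,v$. Put $u=v+\sqrt2\,\Omega e_3$. Then $\omega+2\Omega e_3=\sqrt2\,u$, so

$$
u\cdot\nabla u+2\Omega e_3\times u=(\omega+2\Omega e_3)\times u+\tfrac12\nabla|u|^2=\tfrac12\nabla|u|^2 .
$$

Thus $u$ is a steady solution of (1) with $p=-|u|^2/2$. Its Rossby number $\sqrt2\|v\|_\infty/\Omega$ is arbitrarily small for large $\Omega$.

On the axis $x=y=0$,

$$
u=(\sqrt2\,\Omega+2\cos z)\,e_3,\qquad \omega=2\sqrt2\cos z\;e_3 .
$$

The segment $0\le z\le\pi/3$ of the axis therefore lies on a vertical vortex line, for both the relative and the absolute vorticity. Its endpoints start with vertical velocities $\sqrt2\,\Omega+2$ and $\sqrt2\,\Omega+1$, so their vertical separation is not constant.

## 5. Identification of the limit

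Theorem A does not say what the limit map is. Averaging (6) over a vertical period answers this question, because the term containing $\Omega$ has mean zero.

That the vertically averaged velocity obeys two-dimensional dynamics in the limit is known from the theory of fast-wave averaging of Babin, Mahalov and Nicolaenko [7] and of Embid and Majda [8]. The argument below needs no analysis of resonances and applies to all periods.

A bar denotes the average over a period in the third variable. As before, $m(t)$ is the spatial mean of $u$.

**Theorem 2.** *In Theorem 1(b), the whole sequence $X^j$ converges. Its limit is the flow of the $x_3$-independent, three-component solution $U$ of the nonrotating Euler equations with datum*

$$
U_0=\overline{u_0}-(m_1(0),m_2(0),0).
$$

*Proof.* We use the standard energy estimate

$$
\|u(t)\|_{H^s}\le\|u_0\|_{H^s}\exp\Big(C\int_0^t\|\nabla u\|_\infty\,d\tau\Big)
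$$

(see [9]). The constant $C$ does not depend on $\Omega$, because $e_3\times u$ is orthogonal to $u$ in $H^s$. Thus the $u^j$ are bounded in $C([0,T];H^s)$, and $u^j$ and $\omega^j$ are equicontinuous in $x$, uniformly in $t$.

Take any subsequence along which $X^j\to X$ as in Theorem 1(b). It suffices to show that $X$ is the stated flow.

*Step 1: the averaged velocities converge.* Put $h^j=(m_1^j,m_2^j,0)$ and $U^j=\overline{u^j}-h^j$. The vector $h^j$ has fixed length and rotates with frequency $2\Omega_j$, so $\int_0^th^j\,d\tau\to0$. The mean of $U^j$ is the constant $m_3(0)e_3$. With $\mathbb P$ the Leray projection, we have

$$
\partial_tU^j=-\mathbb P\,\overline{u^j\cdot\nabla u^j}.
$$

Indeed, both sides are divergence free with mean zero, and their curls agree by the vertical average of (3).

So $\partial_tU^j$ is bounded in $L^2$, while $U^j$ is bounded in $H^s$. Fix $s'\in(5/2,s)$. By interpolation and Arzelà–Ascoli, a further subsequence converges in $C([0,T];H^{s'})$. The limit $U$ is divergence free, independent of $x_3$, has constant mean, and has datum $U_0$.

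*Step 2: $X$ is the flow of $U$.* The map $X(\cdot,t)$ translates each vertical line rigidly, so $\overline{f\circ X}=\overline f\circ X$ for periodic $f$. By equicontinuity,

$$
\overline{f^j\circ X^j}-\overline{f^j}\circ X\to0\quad\text{uniformly, for } f^j=u^j\text{ and for }f^j=\omega^j. \tag{10}
$$

Average the identity $\lambda^j=\int_0^tu^j\circ X^j\,d\tau$ in $a_3$ and pass to the limit. This gives $\lambda=\int_0^tU\circ X\,d\tau$. Hence $X$ is the flow of $U$; in particular it is $C^1$ and preserves volume.

*Step 3: $U$ solves the Euler equations.* Average (6), with $r=0$, in $a_3$. The left side vanishes by periodicity, leaving

$$
\overline{\omega^j\circ X^j}=\overline{(\nabla X^j)\,\zeta}.
$$

Let $\xi=\nabla\times U$. By (10), the left side tends to $\xi\circ X$. For each $t$, $\nabla X^j$ converges weak-$*$ in $L^\infty$ to $\nabla X$, which does not depend on $a_3$. Therefore

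$$
\xi\circ X=(\nabla X)\,\overline\zeta,\qquad\text{and hence}\qquad \partial_t(\xi\circ X)=\big((\nabla U)\xi\big)\circ X .
$$

For a smooth periodic vector field $\phi$, differentiate $\int\xi\cdot\phi\,dx=\int(\xi\circ X)\cdot(\phi\circ X)\,da$ to get

$$
\frac d{dt}\int\xi\cdot\phi\,dx=\int\Big((\xi\cdot\nabla U)\cdot\phi+\xi\cdot(U\cdot\nabla\phi)\Big)\,dx .
$$

This says that $\partial_tU+U\cdot\nabla U$ is curl free. It also has mean zero, so it is the gradient of a periodic function. Thus $U$ solves the Euler equations.

Two such solutions $U,V$ satisfy $\frac d{dt}\|U-V\|_2^2\le2\|\nabla U\|_\infty\|U-V\|_2^2$. So $U$, and with it $X$, is determined by $U_0$. Every subsequence of $X^j$ therefore has a further subsequence converging to the same limit, and the whole sequence converges. ∎
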